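\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\cN{\mathcal N}
\def\cE{\mathcal E}
\def\cU{\mathcal U}
\def\cX{\mathcal X}
\def\cB{\mathcal B}
\def\div{\operatorname{div}}
\def\supp{\operatorname{supp}}
\def\id{\operatorname{id}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{\sc Nonlinear transport equations\\ without decay at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global existence, uniqueness and stability for the planar transport equation driven by the Cauchy kernel, for an arbitrary bounded initial datum. In the absence of decay the unknown determines the velocity only up to an affine field, and we show that this field is the only freedom in the problem. The same holds in $\R^n$ for every kernel whose first three derivatives obey the bounds of a smooth kernel of degree $1-n$. The proof is based on a Lipschitz truncation of the map that compares two flows. For the Cauchy kernel and compactly supported data we also obtain sharp bounds that are uniform in time.
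\end{abstract}

\section{Introduction}

We study the active scalar equation
\begin{equation}\label{system}
\begin{cases}
\partial_t\omega+\bv\cdot\nabla\omega=0,\\
\bv(t,\cdot)=K\ast\omega(t,\cdot),\\
\omega(0,\cdot)=\omega_0,
\end{cases}
\end{equation}
for a real valued datum $\omega_0$ that is only assumed to be bounded. The model case is the Cauchy kernel in the plane,
$$K_\theta(z)=\frac{e^{i\theta}}{2\pi z},\qquad\text{for which}\qquad \overline\partial\bv=\frac{e^{i\theta}\omega}{2}.$$
The kernel $\frac{i}{2\pi\bar z}$ gives instead the Euler equations, which are well posed in $L^1\cap L^\infty$ by Yudovich's Theorem \cite{Y}. That theorem relies on incompressibility. For $K_\theta$, the divergence of $\bv$ is a singular integral of $\omega$ and is in general unbounded.

Clop and Sengupta \cite{CS} proved that \eqref{system} with $K=K_\theta$ has a global solution if $\omega_0$ is bounded and compactly supported. Cantero, Clop, Faraco, Horas, Mateu, Orobitg and Sengupta \cite{CCF} recently showed that this solution is unique, and gave a stability estimate for short times. Both papers use that the flow is quasiconformal, and conformal off a compact set. For general homogeneous kernels of degree $1-n$, compactly supported H\"older data were treated in \cite{C}; see \cite{CMOV} for patches. Data without decay have been studied for the Euler equations, under restrictions on the velocity. It is bounded in \cite{Se,Ke}, grows at most like a power smaller than $1/2$ in \cite{CK,CoK}, and has a rotational symmetry in \cite{EJ}.

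Here we remove the assumption on the support, put no decay or symmetry in its place, and drop the special structure of the kernel. Let $n\ge2$, and let $K\in C^3(\R^n\setminus\{0\};\R^n)$ satisfy
\begin{equation}\label{kernel}
|D^jK(x)|\le C_K\,|x|^{1-n-j},\qquad j=0,1,2,3.
\end{equation}
No homogeneity or parity is required. If $f$ is merely bounded, $K\ast f$ diverges and has to be renormalized. Fix a smooth radial function $0\le\eta\le1$, equal to $0$ for $|y|\le1$ and to $1$ for $|y|\ge2$, and put
$$Vf(x)=\int H(x,y)f(y)\,dy,\qquad H(x,y)=K(x-y)-\eta(y)\big(K(-y)+DK(-y)x\big).$$
This integral converges for every $f\in L^\infty$, and $Vf$ may grow like $|x|\log|x|$. It differs from $K\ast f$ by an affine field whenever the latter converges absolutely, and a change of $\eta$ also changes $Vf$ by an affine field. So the general form of \eqref{system} for bounded data is
\begin{equation}\label{renorm}
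\begin{cases}
\partial_t\omega+\bv\cdot\nabla\omega=0,\\
\bv(t,x)=V\omega(t,x)+A(t)x+b(t),\\
\omega(0,\cdot)=\omega_0,
\end{cases}
\end{equation}
with a matrix $A(t)$ and a vector $b(t)$. By a \emph{weak solution} of the transport equation we mean a function $\omega\in L^\infty([0,T]\times\R^n)$, weak-$*$ continuous in time, with $\omega(0)=\omega_0$ and $\partial_t\omega+\div(\omega\bv)=\omega\div\bv$ in the sense of distributions. We write $\jp x=(1+|x|^2)^{1/2}$. Our main result is the following.

\begin{theo}\label{main}
Let $K$ satisfy \eqref{kernel}, let $T>0$, and let $A,b$ be bounded and measurable on $[0,T]$.
\begin{itemize}
\item[(a)] For every $\omega_0\in L^\infty(\R^n)$, problem \eqref{renorm} has exactly one weak solution. Its velocity has a unique flow of homeomorphisms $X(t,\cdot)$, and $\omega(t,X(t,\cdot))=\omega_0$ almost everywhere.
\item[(b)] Let $\bv,\tilde\bv$ be the velocities obtained from two data $\omega_0,\tilde\omega_0$, and let $M$ be a bound for $|\omega_0|$, $|\tilde\omega_0|$, $|A|$ and $|b|$. Then for every $R>0$
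$$\sup_{t\le T,\ |x|\le R}|\bv-\tilde\bv|\le C\left(\int\frac{|\omega_0-\tilde\omega_0|}{\jp x^{n+1}}\,dx\right)^{\gamma},$$
where $\gamma>0$ depends only on $n,C_K,\eta,M,T$, and $C$ depends also on $R$.
\item[(c)] If a bounded sequence of data converges in $L^1_{loc}$, then the solutions converge in $L^1_{loc}$ at each time to the solution with the limit datum.
\end{itemize}
\end{theo}

\noindent
The original problem \eqref{system} makes sense in the space
$$\cX=\Big\{f\in L^\infty(\R^n):\ \int|f(x)|\,\jp x^{1-n}dx<\infty\Big\},$$
which contains $L^p\cap L^\infty$ for $1\le p<n$. If $|K(x)|\ge c|x|^{1-n}$, as is the case for $K_\theta$, then $\cX$ consists of \emph{all} bounded $f$ for which $K\ast f$ converges absolutely.

\begin{theo}\label{conv}
Let $K$ satisfy \eqref{kernel}. For every $\omega_0\in\cX$ and $T>0$, problem \eqref{system} has exactly one weak solution in $L^\infty([0,T],\cX)$.
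\end{theo}

\noindent
For $K=K_\theta$ and compactly supported data this is the existence theorem of \cite{CS} together with the uniqueness theorem of \cite{CCF}. For this kernel more can be said. In particular, the $L^1$ bound of \cite{CS}, which grows exponentially in time, can be replaced by a constant.

\begin{theo}\label{cauchy}
Let $K=K_\theta$, $\omega_0\in L^\infty(\C)$ and $M=\|\omega_0\|_\infty$.
\begin{itemize}
\item[(a)] Consider the pairs $(\omega,\bv)$, with $\bv\in L^\infty_{loc}([0,T]\times\C)$, that solve
$$\partial_t\omega+\bv\cdot\nabla\omega=0,\qquad\overline\partial\bv=\tfrac12e^{i\theta}\omega,\qquad\omega(0,\cdot)=\omega_0$$
and satisfy $\bv(t,z)=o(|z|^2)$ at infinity for a.e.\ $t$. They are exactly the solutions given by Theorem \ref{main} with $A(t)z=a(t)z$ and $a,b\in L^\infty([0,T],\C)$. For each of them, $X(t,\cdot)$ is $e^{Mt}$-quasiconformal.
\item[(b)] If $\omega_0$ is supported in $\{|z|\le R\}$, then the solution of \eqref{system} satisfies, for all $t\ge0$,
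$$\supp\omega(t)\subset\{|z|\le2R\},\qquad|\supp\omega(t)|\le\pi R^2,$$
$$\Big|\int_0^t\!\!\int_\C\omega\,dx\,ds\Big|\le2\pi R^2\tanh\frac{Mt}2.$$
These three bounds are sharp. If moreover $\omega_0\ge0$, then $\int_\C\omega(t)\,dx$ and $\|\bv(t)\|_\infty$ tend to $0$ as $t\to\infty$.
\end{itemize}
\end{theo}

\noindent
The pair $\omega=0$, $\bv=z^2$ shows that $o(|z|^2)$ cannot be replaced by $O(|z|^2)$ in (a).

To prove uniqueness we consider the map $g$ that sends the particles of one solution to those of the other, and we estimate $Dg-I$ in a weighted $L^2$ space. An energy at the level of the derivatives of the flows, closed by Yudovich's argument, is also the method of \cite{CCF}. There the velocities are compared through the Beltrami equation, which is not available here. If $g$ were bi-Lipschitz and close to the identity, we could compare them by a commutator estimate of Christ--Journ\'e type \cite{ChJ,SSS}. This fails for $g$ itself, both at small scales and near infinity. We therefore modify $g$ on a set whose weighted measure is controlled by the energy, using a Lipschitz truncation in the spirit of Acerbi and Fusco \cite{AF}. The exceptional set costs only a logarithm.

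In Section \ref{velocity} we estimate the operator $V$. Section \ref{existence} deals with flows and existence, and Section \ref{uniqueness} with uniqueness and stability. Theorems \ref{conv} and \ref{cauchy} are proved in Sections \ref{convolution} and \ref{cauchysection}.

\section{The renormalized velocity}\label{velocity}

We use the measures
$$dm=c_n\jp x^{-n-1}dx,\qquad d\sigma=\jp x^{1-n}dx,$$
with $c_n$ chosen so that $m(\R^n)=1$. From now on, \emph{$\|\cdot\|_p$ is the norm of $L^p(m)$}. We write $B_R=B(0,R)$ and $\ell(x)=\log(2\jp x)$. For a vector field $u$ we put
$$\cN u=|Du|+\frac{|u|}{\jp x},$$
where $|Du|$ is the operator norm. Constants may always depend on $n$, $C_K$ and $\eta$. For $j\ge0$, let $S_j=\{2^j\le\jp x<2^{j+1}\}$ and
$$[f]_j=\Big(2^{-jn}\int_{B_{2^j}}|f|^2dx\Big)^{1/2},\qquad\Theta_jf=\int\min\Big\{1,\frac{2^j}{\jp y}\Big\}\frac{|f(y)|}{\jp y^n}\,dy.$$
Summing geometric series gives
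\begin{equation}\label{dyadic}
\|f\|_2^2\simeq\sum_j2^{-j}[f]_j^2,\qquad\|f\|_{L^2(\sigma)}^2\simeq\sum_j2^j[f]_j^2.
\end{equation}
Moreover $2^{-j/2}\Theta_jf\le C\sum_i2^{-|i-j|/2}\,2^{-i/2}[f]_i$. By Young's inequality for sequences, and by direct integration,
\begin{equation}\label{theta}
\sum_j2^{-j}(\Theta_jf)^2\le C\|f\|_2^2,\qquad\Theta_j1\le C(j+1).
\end{equation}

The truncated kernels $K^\epsilon=\eta(\cdot/\epsilon)K$, $0<\epsilon\le\frac12$, satisfy \eqref{kernel} uniformly. Let $\Omega$ be a component of $\partial_iK^\epsilon$ or of $x_l\partial_i\partial_jK^\epsilon=\partial_i(x_l\partial_jK^\epsilon)-\delta_{il}\partial_jK^\epsilon$. It is a sum of derivatives of functions of size $O(|x|^{1-n})$, so its integrals over annuli centered at $0$ are uniformly bounded. By the standard criterion \cite[Section 5.4]{G} its Fourier transform is bounded as well. Thus, uniformly in $\epsilon$,
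\begin{equation}\label{CZ}
|\Omega(x)|\le C_0|x|^{-n},\qquad|\nabla\Omega(x)|\le C_0|x|^{-n-1},\qquad\|\widehat\Omega\|_\infty\le C_0.
\end{equation}
Letting $\epsilon\to0$ in the Calder\'on--Zygmund inequality we get, for bounded $f$ with compact support,
\begin{equation}\label{Lp}
\|D(K\ast f)\|_{L^p(dx)}\le Cp\,\|f\|_{L^p(dx)},\qquad2\le p<\infty.
\end{equation}
We also need the following result of Seeger, Smart and Street. It is \cite[Theorem 1.1]{SSS} for the first order commutator and the exponents $(2,\infty,2)$.

\begin{theo}\label{SSS}
Let $\Omega\in C^1(\R^n)$ vanish near $0$ and satisfy \eqref{CZ}. If $a,f$ are bounded and compactly supported, then
$$\Big\|\int\Omega(x-y)\Big(\int_0^1a(sx+(1-s)y)\,ds\Big)f(y)\,dy\Big\|_{L^2(dx)}\le C(n)\,C_0\,\|a\|_{L^2(dx)}\|f\|_\infty.$$
\end{theo}

When working on $S_j$ we write $R=2^j$, $f_j=f\chi_{B_{8R}}$ and
$$H_j(x,y)=H(x,y)-K(x-y)\chi_{B_{8R}}(y).$$
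For $|y|<8R$ this equals $-\eta(y)(K(-y)+DK(-y)x)$. For $|y|>8R$ it is the remainder in the first order Taylor expansion of $K$ at $-y$. Hence, for $x\in S_j$ and $|y|\ne8R$,
\begin{equation}\label{Hj}
|D_x^\alpha D_y^\beta H_j(x,y)|\le C\,\frac{R^{1-\alpha}}{\jp y^{n+\beta}}\min\Big\{1,\frac R{\jp y}\Big\},\qquad\alpha+\beta\le2,\quad\beta\le1.
\end{equation}

\begin{lem}\label{Vbounds}
Let $f\in L^\infty$, $f\ne0$. Then
\begin{itemize}
\item[(a)] $\|\cN Vf\|_2\le C\|f\|_2$,
\item[(b)] $\displaystyle\int\exp\Big(\frac{\cN Vf}{C\|f\|_\infty}\Big)\,dm\le2$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{Hj}, on $S_j$ we have $\cN Vf\le\cN(K\ast f_j)+C\Theta_jf$. By \eqref{Lp}, and by Young's inequality with $\int_{B_{10R}}|K|\le CR$,
\begin{equation}\label{near}
\|\cN(K\ast f_j)\|_{L^2(S_j,dx)}\le CR^{n/2}[f]_{j+3}.
\end{equation}
Now (a) follows from \eqref{dyadic} and \eqref{theta}. For (b), assume $\|f\|_\infty=1$. Then $\cN Vf\le|D(K\ast f_j)|+C(j+1)$ on $S_j$. Expanding the exponential and using \eqref{Lp}, we get for small $c>0$
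$$\int_{S_j}e^{c\,\cN Vf}dm\le C\,2^{-j}e^{Cc(j+1)}.$$
This is summable if $c$ is small enough. By H\"older's inequality, a further decrease of $c$ makes the sum at most $2$.
\end{proof}

Let $\cU$ be the set of Lipschitz vector fields $u$ with $\cN u\le\frac14$ a.e. If $u\in\cU$, then $h=\id+u$ is a bi-Lipschitz homeomorphism of $\R^n$ with $\jp{h(x)}\simeq\jp x$. So composition with $h$ or $h^{-1}$ is uniformly bounded on $L^p(m)$ and $L^p(\sigma)$. We compare two vector fields along a map $g$ by means of
$$\cE_g(\bv,\bw)=|(D\bw)\circ g-D\bv|+\frac{|\bw\circ g-\bv|}{\jp x}.$$
This quantity is subadditive in the pair $(\bv,\bw)$, and
\begin{equation}\label{trivial}
\cE_g(\bv,\bw)\le\cN\bv+\big(1+\cN(g-\id)\big)\,(\cN\bw)\circ g.
\end{equation}

\begin{prop}\label{change}
Let $u\in\cU$, $h=\id+u$ and $f\in L^\infty$. Then
$$\big\|\cE_h\big(Vf,V(f\circ h^{-1})\big)\big\|_2\le C\,\|f\|_\infty\,\|\ell\,\cN u\|_2.$$
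\end{prop}

\begin{proof}
Assume $\|f\|_\infty=1$. Let $V^\epsilon$ be the operator associated with $K^\epsilon$. For bounded $F$, $V^\epsilon F\to VF$ uniformly, and $DV^\epsilon F\to DVF$ weakly in $L^2(m)$ by Lemma \ref{Vbounds}. By lower semicontinuity it is enough to prove the estimate for $K^\epsilon$, uniformly in $\epsilon$. We drop $\epsilon$ from the notation.

For $0\le s\le1$ put $h_s=\id+su$, $f^s=f\circ h_s^{-1}$ and $u^s=u\circ h_s^{-1}$. For $\alpha=0,1$ we have
$$(D^\alpha Vf^s)(h_s(x))=\int(D_x^\alpha H)(h_s(x),h_s(y))\,f(y)\det Dh_s(y)\,dy.$$
The kernel is now $C^1$, and by \eqref{Hj} we can differentiate under the integral sign. Since $\partial_s\det Dh_s=(\div u^s)\circ h_s\,\det Dh_s$,
$$\partial_s\big((D^\alpha Vf^s)\circ h_s\big)=\big(T_\alpha[u^s,f^s]+D^\alpha V(f^s\div u^s)\big)\circ h_s,$$
where
$$T_\alpha[u,f](x)=\int\big(u(x)\cdot\nabla_x+u(y)\cdot\nabla_y\big)D_x^\alpha H(x,y)\,f(y)\,dy.$$
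We have $\|\ell\,\cN u^s\|_2\le C\|\ell\,\cN u\|_2$, and Lemma \ref{Vbounds} (a) controls the term with $\div u^s$. After integration in $s$, it remains to show that
\begin{equation}\label{comm}
\|\jp x^{\alpha-1}T_\alpha[u,f]\|_2\le C\|\ell\,\cN u\|_2
\end{equation}
for every Lipschitz $u$ and every $f$ with $|f|\le1$.

Let $x\in S_j$. By \eqref{Hj} and \eqref{theta}, the contribution of $H_j$ to $T_\alpha[u,f](x)$ is at most
$$CR^{1-\alpha}\big((j+1)\,\cN u(x)+\Theta_j\cN u\big).$$
The remaining contribution is
$$I_\alpha(x)=\int\big((u(x)-u(y))\cdot\nabla\big)D^\alpha K(x-y)\,f_j(y)\,dy.$$
Put $a=Du\,\chi_{B_{8R}}$. For almost all $x,y\in B_{8R}$,
$$u(x)-u(y)=\Big(\int_0^1a(sx+(1-s)y)\,ds\Big)(x-y).$$
Thus $I_1$ is a finite sum of commutators as in Theorem \ref{SSS}, while
$$|I_0(x)|\le C\int_{|z|\le10R}\int_0^1|z|^{1-n}|a(x-sz)|\,ds\,dz.$$
By that theorem and by Minkowski's inequality, respectively,
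$$\|I_\alpha\|_{L^2(S_j,dx)}\le CR^{1-\alpha}\|a\|_{L^2(dx)}\le CR^{1-\alpha}R^{n/2}[\cN u]_{j+3}.$$
Since $\ell\simeq j+1$ on $S_j$, summing in $j$ with \eqref{dyadic} and \eqref{theta} gives \eqref{comm}.
\end{proof}

\section{Existence for bounded data}\label{existence}

We call a measurable vector field $\bv$ on $[0,T]\times\R^n$ \emph{$L$-admissible} if, for a.e.\ $t$,
$$\bv(t)\in W^{1,1}_{loc}\qquad\text{and}\qquad\int e^{\cN\bv(t)/L}\,dm\le2.$$
Any other bound in place of $2$ only changes $L$. By Lemma \ref{Vbounds}, the field $Vf+Ax+b$ is $L$-admissible with $L$ depending only on bounds for $f$, $A$ and $b$.

If $\bv$ is $L$-admissible and $r\le\jp x$, Jensen's inequality shows that the mean of $\cN\bv(t)$ over $B(x,r)$ is at most $L\log(C\jp x^{n+1}r^{-n})$. The Poincar\'e inequality on the balls $B(x,2^{-i}r)$ then gives
\begin{equation}\label{loglip}
|\bv(t,x)|\le CL\jp x\ell(x),\qquad|\bv(t,x)-\bv(t,y)|\le C_RL|x-y|\log\Big(e+\frac1{|x-y|}\Big),
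\end{equation}
the second bound for $x,y\in B_R$. By Osgood's criterion, $\bv$ has a unique flow of homeomorphisms $X_{s,t}:\R^n\to\R^n$, which carries positions at time $s$ to positions at time $t$.

Let $\phi_\epsilon$ be a standard mollifier in $x$. We call
$$\bv^j=(1-\eta(x/j))\,\phi_{1/j}\ast\bv$$
the \emph{regularizations} of $\bv$. They are smooth and compactly supported in $x$, uniformly in $t$, and converge to $\bv$ locally uniformly. Since $\cN\bv^j\le C\phi_{1/j}\ast\cN\bv$, they are $CL$-admissible, and $\cN(\bv^j-\bv)\to0$ in $L^2(dt\,dm)$.

We will use repeatedly the following fact. Let $p<\infty$.
\begin{itemize}
\item[$(*)$] If continuous maps $g^j$ converge pointwise to $g$, and $\|F\circ g^j\|_1\le C\|F\|_p$ for all Borel $F$, then $g$ satisfies the same inequality, and $F\circ g^j\to F\circ g$ in $L^1(m)$ for all bounded $F$.
\end{itemize}
Both claims are clear for bounded continuous $F$, and follow in general by density.

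The bootstrap in the proof of (b) below goes back to Cruzeiro \cite{Cr}. See \cite{CJMO,CJ,ANS} for related results on flows with exponentially integrable derivatives.

\begin{lem}\label{flows}
Let $\bv$ be $L$-admissible.
\begin{itemize}
\item[(a)] If $\bw^j$ are uniformly admissible and $\int_s^t\bw^j(r,x)\,dr\to\int_s^t\bv(r,x)\,dr$ for all $s,t,x$, then their flows converge locally uniformly to the flow of $\bv$.
\item[(b)] There is $\tau_0=\tau_0(n,L)>0$ such that, for $|t-s|\le\tau_0$ and $1\le p<\infty$,
$$\|F\circ X_{s,t}\|_p\le2\|F\|_{2p}.$$
The flows $X^j$ of the regularizations satisfy the same bound, and also
$$\big\|\,|DX^j_{s,t}|+\jp{X^j_{s,t}}/\jp x\,\big\|_{16}\le4.$$
\item[(c)] For $\omega_0\in L^\infty$, the only weak solution of $\partial_t\omega+\bv\cdot\nabla\omega=0$ with datum $\omega_0$ is $\omega(t)=\omega_0\circ X_{t,0}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $x^j\to x$. By \eqref{loglip}, the trajectories of $\bw^j$ through $(s,x^j)$ stay in a fixed ball and are uniformly Lipschitz. Any uniform limit of them is a trajectory of $\bv$. To see this, replace the limit by a step function in the integral equation and use the common modulus of continuity. Uniqueness of trajectories gives the claim.

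(b) Fix $j$ and omit it, so that the field is smooth and $L'$-admissible with $L'=CL$. Put
$$Q_{t,s}=\exp\Big|\int_t^s\cN\bv(r,X_{t,r})\,dr\Big|.$$
By Gronwall's lemma, $|DX_{t,s}|\le Q_{t,s}$ and $\jp{X_{t,s}(x)}\le Q_{t,s}(x)\jp x$. The divergence of $\bv$ with respect to $m$ is
$$\div_m\bv=\div\bv-(n+1)\frac{x\cdot\bv}{\jp x^2},\qquad|\div_m\bv|\le(n+1)\cN\bv.$$
So the image of $m$ under $X_{s,t}$ is $\rho_{s,t}\,m$, where
$$\rho_{s,t}=\exp\int_t^s\div_m\bv(r,X_{t,r})\,dr\le Q_{t,s}^{n+1}.$$
Let $\tau_0=1/(16nL')$ and $\Lambda=\sup_{|t-s|\le\tau_0}\int Q_{t,s}^{8n}dm$. This is finite by smoothness, and $\|\rho_{s,t}\|_2^2\le\Lambda$ for $|t-s|\le\tau_0$. By the inequalities of Jensen and Cauchy--Schwarz,
$$\int Q_{t,s}^{8n}\,dm\le\frac1{s-t}\int_t^s\int e^{8n\tau_0\cN\bv(r)}\rho_{t,r}\,dm\,dr\le(2\Lambda)^{1/2}.$$
Hence $\Lambda\le2$. Since $8n\ge16$, this proves both claims for $X^j$. The bound for $X$ follows from (a) and $(*)$.

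(c) Iterating (b), we find $p$ and $C$ depending on $n,L,T$ such that
\begin{equation}\label{longtime}
\|F\circ X_{s,t}\|_1\le C\|F\|_p,\qquad s,t\in[0,T],
\end{equation}
and likewise for $X^j$. In particular the flow and its inverse preserve null sets. The functions $\omega_0\circ X^j_{t,0}$ are weak solutions for $\bv^j$, and by $(*)$ they converge in $L^1(m)$ to $\omega_0\circ X_{t,0}$. So the latter is a weak solution for $\bv$. It is continuous in time with values in $L^1(m)$, again by $(*)$.

Conversely, let $\omega$ be a weak solution and $\omega_\epsilon=\phi_\epsilon\ast\omega$. Since $\bv\in L^\infty([0,T],W^{1,q}_{loc})$ for all $q<\infty$, the commutator lemma \cite[Lemma II.1]{DL} shows that $r_\epsilon=\partial_t\omega_\epsilon+\bv\cdot\nabla\omega_\epsilon$ tends to $0$ in $L^1([0,T],L^p_{loc})$. Along trajectories,
$$\omega_\epsilon(t,X_{0,t}(x))-\omega_\epsilon(0,x)=\int_0^tr_\epsilon(s,X_{0,s}(x))\,ds.$$
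Trajectories starting in a ball stay in a larger ball, so by \eqref{longtime} the right hand side tends to $0$ in $L^1_{loc}$. Therefore $\omega(t)\circ X_{0,t}=\omega_0$ a.e.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{main}]
Let $\cB$ be the closed ball of radius $\|\omega_0\|_\infty$ in $L^\infty([0,T]\times\R^n)$. In the weak-$*$ topology it is compact, convex and metrizable. For $f\in\cB$, let $X$ be the flow of $Vf+Ax+b$, and define $\Gamma f\in\cB$ by $\Gamma f(t)=\omega_0\circ X_{t,0}$.

Let $f^j\to f$ in $\cB$. The corresponding fields are uniformly admissible. Since $H(x,\cdot)\in L^1(dx)$, they converge in the sense of Lemma \ref{flows} (a). By \eqref{longtime} and $(*)$, $\Gamma f^j(t)\to\Gamma f(t)$ in $L^1(m)$ for each $t$. So $\Gamma$ is continuous, and it has a fixed point by the Schauder--Tychonoff theorem. By Lemma \ref{flows} (c), this fixed point is a weak solution of \eqref{renorm}.
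\end{proof}

\section{Uniqueness and stability}\label{uniqueness}

We begin with the truncation. The weight allows us to discard a neighborhood of infinity together with the set where the gradient is large.

\begin{lem}\label{truncation}
Let $u$ be a locally Lipschitz vector field with $\delta=\|\cN u\|_2<\infty$. There are $\hat u\in\cU$ and a measurable set $E$ such that
$$\hat u=u\ \text{ outside }E,\qquad m(E)\le C\delta^2,\qquad\|\cN\hat u\|_2\le C\delta.$$
\end{lem}

\begin{proof}
Let $\Phi(x)$ be the supremum of the means of $\cN u$ over the balls $B(x,r)$ with $r\le\jp x$. If $x\in S_j$, these balls lie in $B_{2^{j+2}}$. So $\|\Phi\|_2\le C\delta$, by the maximal theorem and \eqref{dyadic}. Put $E=\{\Phi>\lambda\}$, where $\lambda=\lambda(n)>0$ is small. Then $m(E)\le C\lambda^{-2}\delta^2$.

For $x\notin E$ we have $|u(x)|\le\lambda\jp x$, by continuity. Let $x,y\notin E$. If $2|x-y|\le\min\{\jp x,\jp y\}$, the Poincar\'e inequality on dyadic chains of balls gives
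$$|u(x)-u(y)|\le C|x-y|\big(\Phi(x)+\Phi(y)\big)\le C\lambda|x-y|.$$
Otherwise $\jp x+\jp y\le5|x-y|$, and so $|u(x)-u(y)|\le5\lambda|x-y|$.

If $B_1\subset E$, then $\delta\ge c(n)$. In this case take $\hat u=0$ and replace $E$ by $\R^n$. If not, let $\hat u$ be a $C\lambda$-Lipschitz extension of $u|_{\R^n\setminus E}$. Comparing with a point of $B_1\setminus E$ gives $|\hat u(x)|\le C\lambda\jp x$, so $\hat u\in\cU$ for small $\lambda$. Finally, $\cN\hat u=\cN u$ a.e.\ outside $E$, and $\cN\hat u\le\frac14$ on $E$.
\end{proof}

We compare two bounded functions up to a small change of variables, by setting
$$d(f,\tilde f)=\inf_{u\in\cU}\Big(\|\cN u\|_2+\|\tilde f\circ(\id+u)-f\|_1^{1/2}\Big).$$
Clearly $d(f,\tilde f)\le\|\tilde f-f\|_1^{1/2}$. In the rest of this section, constants may also depend on a common bound $M$ for the functions involved.

\begin{lem}\label{dlemma}
Let $|f|,|\tilde f|\le M$.
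\begin{itemize}
\item[(a)] If $u\in\cU$ and $h=\id+u$, then
$$\|\cE_h(Vf,V\tilde f)\|_2\le C\|\ell\,\cN u\|_2+C\|\tilde f\circ h-f\|_1^{1/2}.$$
\item[(b)] For every $R>0$, $\ \sup_{B_R}|V\tilde f-Vf|\le C_R\,d(f,\tilde f)^{1/(2n+2)}$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\tilde f=f\circ h^{-1}+r$. Then $\|r\|_2\le C\|\tilde f\circ h-f\|_1^{1/2}$, and (a) follows from Proposition \ref{change}, \eqref{trivial} and Lemma \ref{Vbounds} (a).

For (b), note that $\|\ell\,\cN u\|_2\le\|\ell\|_4\|\cN u\|_4\le C\|\cN u\|_2^{1/2}$. By \eqref{loglip}, $Vf$ and $V\tilde f$ are bounded in $C^{1/2}$ on each ball. In particular $|V\tilde f\circ h-V\tilde f|\le C_R|u|^{1/2}$ on $B_{R+1}$. Using (a) and taking the infimum over $u$, we obtain
$$\|V\tilde f-Vf\|_{L^2(B_{R+1},dx)}\le C_R\,d(f,\tilde f)^{1/2}.$$
If $|V\tilde f-Vf|=s$ at a point of $B_R$, then it is at least $s/2$ on a ball of radius $c_Rs^2\le1$ around that point. So the left hand side is at least $c_Rs^{n+1}$.
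\end{proof}

The next result is the main estimate. We allow the affine parts to differ, because in Section \ref{convolution} they will depend on the solution.

\begin{prop}\label{stability}
Let $\omega,\tilde\omega$ be weak solutions of \eqref{renorm} on $[0,T]$, with data $\omega_0,\tilde\omega_0$ and coefficients $(A,b)$, $(\tilde A,\tilde b)$. Assume that the solutions and the coefficients are bounded by $M$, and that for a.e.\ $t$
\begin{equation}\label{gauge}
|A(t)-\tilde A(t)|+|b(t)-\tilde b(t)|\le M\,d(\omega(t),\tilde\omega(t)).
\end{equation}
There are $\tau,C>0$, depending only on $n,C_K,\eta,M$, such that
$$d(\omega(t),\tilde\omega(t))\le C\,d(\omega_0,\tilde\omega_0)^{1/4},\qquad0\le t\le\min\{\tau,T\}.$$
\end{prop}

\begin{proof}
Fix $u_0\in\cU$, and put $g_0=\id+u_0$ and
$$\kappa=\|\cN u_0\|_2+\|\tilde\omega_0\circ g_0-\omega_0\|_1^{1/2}.$$
Note that $\kappa\le C$. It is enough to bound $d(\omega(t),\tilde\omega(t))$ by $C\kappa^{1/4}$.

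\medskip\noindent\emph{Step 1. The comparison map.}
The velocities $\bv,\tilde\bv$ are $L$-admissible with $L=L(M)$. Let $\bv^j,\tilde\bv^j$ be their regularizations, with flows $X^j,\tilde X^j$. For $t\le\tau_0$ define
$$g^j_t=\tilde X^j_{0,t}\circ g_0\circ X^j_{t,0},\qquad u^j_t=g^j_t-\id,$$
and
$$\delta_j(t)=\|\cN u^j_t\|_2,\qquad e_j(t)=\|\tilde\omega(t)\circ g^j_t-\omega(t)\|_1^{1/2},$$
$$\epsilon_j(t)=\|\cN(\bv^j-\bv)(t)\|_2+\|\cN(\tilde\bv^j-\tilde\bv)(t)\|_2.$$
The maps $g^j_t$ are bi-Lipschitz, $\delta_j(0)\le\kappa$, $e_j\le C$, and $\epsilon_j\to0$ in $L^2(dt)$. By Lemma \ref{flows} (b), the chain rule and H\"older's inequality, uniformly in $j$ and $t$,
\begin{equation}\label{apriori}
\|F\circ g^j_t\|_1\le C\|F\|_4,\qquad\|\cN u^j_t\|_4\le C.
\end{equation}
Moreover, $g^j_t\to\tilde X_{0,t}\circ g_0\circ X_{t,0}$ pointwise. By $(*)$ and Lemma \ref{flows} (b), (c),
\begin{equation}\label{elimit}
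\lim_je_j(t)^2=\|(\tilde\omega_0\circ g_0-\omega_0)\circ X_{t,0}\|_1\le2\|\tilde\omega_0\circ g_0-\omega_0\|_2\le C\kappa.
\end{equation}
In Steps 2 to 4 we write $g,u,\delta$ for $g^j_t,u^j_t,\delta_j(t)$, and $X$ for $X^j_{0,t}$. Put
$$G=\ell+\cN\bv^j+(\cN\tilde\bv^j)\circ g.$$
By admissibility and \eqref{apriori}, $\int e^{cG}dm\le C$ for some $c>0$. Splitting at the level $G=q$ and decreasing $c$, we get for every function $\Psi$ and every $q\ge1$
\begin{equation}\label{split}
\|G\Psi\|_2\le q\|\Psi\|_2+Ce^{-cq}\|\Psi\|_4.
\end{equation}

\noindent\emph{Step 2. The energy.}
We have $g\circ X=\tilde X^j_{0,t}\circ g_0$, and hence $(Dg)\circ X=(D\tilde X^j_{0,t}\circ g_0)\,Dg_0\,(DX)^{-1}$ a.e. Differentiating in time,
$$\aligned
\partial_t(u\circ X)&=(\tilde\bv^j\circ g-\bv^j)\circ X,\\
\partial_t\big((Du)\circ X\big)&=\Big((D\tilde\bv^j)\circ g-D\bv^j+\big((D\tilde\bv^j)\circ g\big)Du-Du\,D\bv^j\Big)\circ X.
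\endaligned$$
Also $|\partial_t\log\jp X|\le(\cN\bv^j)\circ X$. Therefore
$$\big|\partial_t\big((\cN u)\circ X\big)\big|\le\big(\cE_g(\bv^j,\tilde\bv^j)+CG\,\cN u\big)\circ X.$$
Now $\delta^2=\int(\cN u)^2\circ X\,J\,dm$, where the Jacobian $J$ of $X$ with respect to $m$ satisfies $\partial_tJ=(\div_m\bv^j)\circ X\,J$. So $\delta^2$ is Lipschitz in time, and
\begin{equation}\label{energy}
\frac d{dt}\delta^2\le2\delta\,\|\cE_g(\bv^j,\tilde\bv^j)\|_2+C\delta\,\|G\,\cN u\|_2.
\end{equation}

\noindent\emph{Step 3. Truncation.}
At a fixed time, let $\hat u$ and $E$ be given by Lemma \ref{truncation}, and let $h=\id+\hat u$. Since $h=g$ outside $E$, we have $\|\tilde\omega\circ h-\omega\|_1\le e_j^2+2Mm(E)$. Thus
\begin{equation}\label{dbound}
d(\omega(t),\tilde\omega(t))\le\|\cN\hat u\|_2+\|\tilde\omega\circ h-\omega\|_1^{1/2}\le C(\delta+e_j).
\end{equation}
On $E$, \eqref{trivial} gives $\cE_g(\bv^j,\tilde\bv^j)\le G+G\,\cN u$. Outside $E$,
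$$\cE_g(\bv^j,\tilde\bv^j)=\cE_h(\bv^j,\tilde\bv^j)\le\cE_h(V\omega,V\tilde\omega)+\cE_h(Ax+b,\tilde Ax+\tilde b)+\cE_h(\bv^j-\bv,\tilde\bv^j-\tilde\bv).$$
We estimate the three terms in $L^2(m)$. By Lemma \ref{dlemma} (a) and \eqref{dbound}, the first is at most $C\|G\,\cN\hat u\|_2+C(\delta+e_j)$. The second is at most
$$C\big(|A-\tilde A|+|b-\tilde b|\big)+M\|\cN\hat u\|_2\le C(\delta+e_j),$$
by \eqref{gauge} and \eqref{dbound}. The third is at most $C\epsilon_j$, by \eqref{trivial}. Altogether,
\begin{equation}\label{Ebound}
\|\cE_g(\bv^j,\tilde\bv^j)\|_2\le C\big(\|G\chi_E\|_2+\|G\,\cN u\|_2+\|G\,\cN\hat u\|_2+\delta+e_j+\epsilon_j\big).
\end{equation}

\noindent\emph{Step 4. Conclusion.}
Each of $\chi_E$, $\cN u$ and $\cN\hat u$ has norm at most $C\delta$ in $L^2(m)$ and at most $C$ in $L^4(m)$. So \eqref{split}, \eqref{energy} and \eqref{Ebound} give, for every $q\ge1$,
$$\frac d{dt}\delta^2\le C_1\big(q\,\delta^2+e^{-2cq}+e_j^2+\epsilon_j^2\big),$$
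with $C_1$ independent of $j$ and $q$. Let $\tau=\min\{\tau_0,c/C_1\}$. By Gronwall's lemma, \eqref{elimit} and dominated convergence,
$$\limsup_j\delta_j(t)^2\le Ce^{cq}\big(\kappa+e^{-2cq}\big),\qquad t\le\tau.$$
If $\kappa=0$, let $q\to\infty$. Otherwise choose $q$ so that $e^{-cq}=\min\{\kappa^{1/2},e^{-c}\}$. In both cases $\limsup_j\delta_j(t)\le C\kappa^{1/4}$. The claim now follows from \eqref{dbound} and \eqref{elimit}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Lemma \ref{flows} (c), every weak solution is transported by its flow $X(t,\cdot)=X_{0,t}$, and so $\|\omega(t)\|_\infty=\|\omega_0\|_\infty$. For two solutions with the same $A$ and $b$, condition \eqref{gauge} is trivial. Applying Proposition \ref{stability} on $N=\lceil T/\tau\rceil$ consecutive intervals, we get
$$d(\omega(t),\tilde\omega(t))\le C\,d(\omega_0,\tilde\omega_0)^{4^{-N}},\qquad0\le t\le T.$$
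Together with Lemma \ref{dlemma} (b), this proves (b). In particular, two solutions with the same datum have the same velocity, so they coincide by Lemma \ref{flows} (c). This completes (a).

In (c), the data $\omega_0^j$ converge to $\omega_0$ in every $L^p(m)$ with $p<\infty$. The velocities converge by (b), and the flows $X^j$ by Lemma \ref{flows} (a). Then $\omega_0^j\circ X^j_{t,0}\to\omega_0\circ X_{t,0}$ in $L^1(m)$, by \eqref{longtime} and $(*)$.
\end{proof}

\section{The convolution formulation}\label{convolution}

For $f\in\cX=L^\infty\cap L^1(\sigma)$ put
$$A[f]=\int\eta(y)DK(-y)f(y)\,dy,\qquad b[f]=\int\eta(y)K(-y)f(y)\,dy,$$
and $Wf=Vf+A[f]x$. Then $K\ast f=Wf+b[f]$. We will remove $b[f]$ by a change of frame, and treat $A[f]$ with the following lemma.

\begin{lem}\label{Wlemma}
Let $f,\tilde f\in\cX$.
\begin{itemize}
\item[(a)] $\|\cN Wf\|_{L^2(\sigma)}\le C\|f\|_{L^2(\sigma)}$.
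\item[(b)] $|A[f]-A[\tilde f]|\le C\,d(f,\tilde f)$, where $C$ depends on the norms of $f$ and $\tilde f$ in $\cX$.
\end{itemize}
\end{lem}

\begin{proof}
The kernel of $W$ is $K(x-y)-\eta(y)K(-y)$. Hence, on $S_j$,
$$\cN(Wf-K\ast f_j)\le C\int\min\Big\{1,\frac{\jp y}{2^j}\Big\}\frac{|f(y)|}{\jp y^n}\,dy\le C\,2^{-j/2}\sum_i2^{-|i-j|/2}\,2^{i/2}[f]_i.$$
Now (a) follows from \eqref{near}, \eqref{dyadic} and Young's inequality for sequences.

For (b), let $\psi(y)=\eta(y)DK(-y)$, $u\in\cU$, $h=\id+u$ and $r=\tilde f\circ h-f$. We have $A[\tilde f]=\int(\psi\circ h)\det Dh\,(f+r)\,dy$ and $|(\psi\circ h)\det Dh-\psi|\le C\jp y^{-n}\cN u$. Since $\jp y^{-n}$ is the geometric mean of $\jp y^{-n-1}$ and $\jp y^{1-n}$,
$$|A[\tilde f]-A[f]|\le C\int\frac{|f|\,\cN u+|r|}{\jp y^n}\,dy\le C\|f\|_{L^2(\sigma)}\|\cN u\|_2+C\|r\|_{L^1(\sigma)}^{1/2}\|r\|_1^{1/2}.$$
It remains to take the infimum over $u$.
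\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
We first show that the reduced problem
\begin{equation}\label{reduced}
\partial_t\omega+W\omega\cdot\nabla\omega=0,\qquad\omega(0,\cdot)=\omega_0,
\end{equation}
has exactly one weak solution in $L^\infty([0,T],\cX)$. Two such solutions satisfy \eqref{gauge} for some $M$, by Lemma \ref{Wlemma} (b). Iterating Proposition \ref{stability} gives $d(\omega(t),\tilde\omega(t))=0$ for all $t$. By Lemmas \ref{dlemma} (b) and \ref{Wlemma} (b) the velocities agree, and hence so do the solutions.

For existence, let $M=\|\omega_0\|_\infty$ and $N(t)=e^{2C_2Mt}\|\omega_0\|_{L^1(\sigma)}$, with $C_2$ as below. Let $\cB'$ be the set of those $f\in\cB$ such that $\|f(t)\|_{L^1(\sigma)}\le N(t)$ for a.e.\ $t$. It is nonempty, convex and weak-$*$ compact. For $f\in\cB'$ the fields $Wf$ are uniformly admissible. We let $\Gamma f=\omega$ be the solution of the linear transport equation with velocity $Wf$ and datum $\omega_0$.

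By Lemma \ref{flows} (c), $|\omega|$ solves the same linear equation. We test it against $\zeta=\jp x^{1-n}\jp{x/\lambda}^{-2}$, $\lambda\ge1$. This is justified by a cutoff, because $\zeta\le C_\lambda\jp x^{-n-1}$ and $|\nabla\zeta|\le C\zeta/\jp x$. By Lemma \ref{Wlemma} (a), the function $P(t)=\int|\omega(t)|\,\zeta\,dx$ satisfies
$$P'\le C\int|\omega|\,\cN Wf\,\zeta\,dx\le C(MP)^{1/2}(MN)^{1/2}\le C_2M(P+N),$$
with $C_2$ independent of $\lambda$ and $f$. Since $P(0)\le N(0)$ and $N'=2C_2MN$, we get $P\le N$. Letting $\lambda\to\infty$ shows that $\Gamma f\in\cB'$. On $\cB'$, the part of $A[f]$ coming from $|y|>R$ is $O(1/R)$ uniformly, so $f\mapsto\int_s^tA[f(r)]\,dr$ is weak-$*$ continuous. As in Section \ref{existence}, $\Gamma$ is continuous and has a fixed point, which solves \eqref{reduced}.

We now pass between \eqref{system} and \eqref{reduced}. If $\omega^\sharp$ solves \eqref{reduced} and $\xi(t)=\int_0^tb[\omega^\sharp(s)]\,ds$, then $\omega(t,x)=\omega^\sharp(t,x-\xi(t))$ solves \eqref{system} in $L^\infty([0,T],\cX)$. Conversely, let $\omega$ be such a solution of \eqref{system}. The function
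$$(t,\xi)\mapsto b[\omega(t,\cdot+\xi)]=\int(\eta K)(\xi-y)\,\omega(t,y)\,dy$$
is measurable in $t$ and continuous in $\xi$. It is bounded by $C\jp\xi$, as one sees by splitting the integral at $|y|=2\jp\xi$. So there is a Lipschitz curve with $\dot\xi=b[\omega(t,\cdot+\xi)]$ and $\xi(0)=0$. Then $\omega^\sharp(t,x)=\omega(t,x+\xi(t))$ solves \eqref{reduced}, and is therefore determined by $\omega_0$. Since $\dot\xi=b[\omega^\sharp]$, so are $\xi$ and $\omega$.
\end{proof}

\section{The Cauchy kernel}\label{cauchysection}

In this section $K=K_\theta$. We use Reimann's Theorem \cite{R} in the following form: if $\bv$ is smooth, $\bv=O(|z|\log|z|)$ at infinity uniformly in $t$, and $|\overline\partial\bv|\le M/2$, then the flow at time $t$ is $e^{Mt}$-quasiconformal.

\begin{proof}[Proof of Theorem \ref{cauchy}]
(a) The terms subtracted in the definition of $H$ are holomorphic in the first variable, so $\overline\partial Vf=\frac12e^{i\theta}f$. By \eqref{loglip}, the solutions of \eqref{renorm} with $A(t)z=a(t)z$ have all the stated properties. Conversely, for a pair as in the statement and a.e.\ $t$, the function $\bv(t)-V\omega(t)$ is entire and $o(|z|^2)$. It is therefore of the form $a(t)z+b(t)$, and $a,b$ are bounded because $\bv$ is locally bounded.

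Extend $\bv$ by zero in time and mollify it in $(t,z)$. The resulting fields are uniformly admissible and satisfy the hypotheses of Reimann's Theorem. Their flows converge locally uniformly to that of $\bv$, by Lemma \ref{flows} (a). A homeomorphic limit of $e^{Mt}$-quasiconformal maps is $e^{Mt}$-quasiconformal.

(b) Let $D_t=X(t,\{|z|\le R\})$. This compact set contains $\supp\omega(t)$, so $\bv(t)$ is holomorphic outside $D_t$. If $|z|>R$, the trajectory of $z$ keeps a positive distance from $D_s$ for $s\le t$. By holomorphic dependence on the initial point, $X(t,\cdot)$ is conformal in $\{|z|>R\}$, as was observed in \cite{CS}. On bounded time intervals $\bv$ is bounded, and $\bv(t,z)=\frac{e^{i\theta}}{2\pi z}\int\omega(t)\,dx+O(|z|^{-2})$. Hence
$$X(t,z)=z+\frac{c(t)}z+O(|z|^{-2}),\qquad c(t)=\frac{e^{i\theta}}{2\pi}\int_0^t\!\!\int_\C\omega\,dx\,ds.$$
If $\zeta+b_1/\zeta+\cdots$ is univalent in $|\zeta|>1$, then the omitted set lies in $\{|w|\le2\}$ and has area at most $\pi(1-|b_1|^2)$; see \cite[Chapter 1]{P}. We apply this to $X(t,R\zeta)/R$. With $\beta=|c|/R^2$, we obtain
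$$D_t\subset\{|z|\le2R\},\qquad|D_t|\le\pi R^2(1-\beta(t)^2).$$
It follows that $\beta'\le M|D_t|/(2\pi R^2)\le\frac M2(1-\beta^2)$, and so $\beta(t)\le\tanh(Mt/2)$. This proves the three bounds.

If $\omega_0\ge0$, the function $t\mapsto\int\omega(t)\,dx$ is nonnegative and integrable on $(0,\infty)$. Its derivative $\int\omega\div\bv\,dx$ is bounded by $CM^2R^2$, by \eqref{Lp}. So it tends to $0$. The same is true of $\|\bv(t)\|_\infty\le C\big(M\int\omega(t)\,dx\big)^{1/2}$.

For sharpness take $\omega_0=M\chi_{\{|z|\le R\}}$, which evolves through ellipses (see \cite{CMOV}). Put $\mu(t)=e^{i\theta}\tanh(Mt/2)$ and
$$X(t,z)=\begin{cases}z+\mu(t)\,\bar z,&|z|\le R,\\ z+\mu(t)\,R^2/z,&|z|>R.\end{cases}$$
The velocity of this flow is continuous, is holomorphic outside the ellipse $D_t$, and vanishes at infinity. Inside $D_t$ its $\overline\partial$ derivative is $\dot\mu/(1-|\mu|^2)=\frac12e^{i\theta}M$. So it equals $K_\theta\ast(M\chi_{D_t})$, and $\omega(t)=M\chi_{D_t}$ is the solution. The major semiaxis $R(1+|\mu|)$ tends to $2R$. The area $\pi R^2(1-|\mu|^2)$ equals $\pi R^2$ at $t=0$. Finally, the third bound is an equality for all $t$.
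\end{proof}

\end{document}
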